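\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\title{Szemer\'edi's Theorem along polynomial maps of high rank}
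\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.\ Bergelson conjectured that the polynomial Hales-Jewett Theorem has a density version. Over a finite field $\F$ this would imply that every dense subset of $\F^N$ contains a line $\{a+\lambda P(x):\lambda\in\F\}$, $x\neq0$, whenever $P:\F^n\to\F^N$ is a homogeneous polynomial map of degree $d$ and $n$ is large, regardless of $N$. We prove this, for $d$ below the characteristic, when no combination of the coordinates of $P$ has small rank. The required rank depends neither on $n$ nor on $N$. This covers generic maps with up to $\binom{n+d-1}{d}-O(n^{d-1})$ coordinates, where $\binom{n+d-1}{d}$ coordinates would be the general case.
\end{abstract}

\section{Introduction}

The Hales-Jewett Theorem (\cite{HJ}) is the combinatorial core of van der Waerden's Theorem, and several other results on patterns in the integers have been lifted to the same level of generality. H.\ Furstenberg and Y.\ Katznelson (\cite{FK}) did this for Szemer\'edi's Theorem, and V.\ Bergelson and A.\ Leibman (\cite{BL99}) for the polynomial van der Waerden Theorem. M.\ Beiglb\"ock (\cite{Bei}) did it for the progressions $b(a+id)^j$, and R.\ McCutcheon (\cite{McC}) gave a density version of his result. The common extension of \cite{FK} and \cite{BL99} is Bergelson's density polynomial Hales-Jewett conjecture (\cite{B96}; see \cite{BR,RDT,Zel} for recent accounts and related work).

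We describe what it predicts over finite fields. Throughout, $\F$ is a finite field of characteristic $p$ and $1\le d<p$. The $d$-th symmetric power of a vector space $U$ is denoted by $S^d(U)$. It is spanned by the powers $x^d$, $x\in U$. For $d=2$ one may think of symmetric matrices, with $x^2$ standing for $xx^T$.

\begin{conjecture}\label{conj}
Let $\delta>0$. If $n$ is large, every $A\subset S^d(\F^n)$ of density at least $\delta$ contains a line $\{a+\lambda x^d:\lambda\in\F\}$ with $x\ne0$.
\end{conjecture}

Every homogeneous polynomial map $P:\F^n\to\F^N$ of degree $d$ is a linear image of $x\mapsto x^d$. So the conjecture is a Szemer\'edi theorem for all such maps, uniformly in $N$. The polynomial Szemer\'edi theorems of \cite{BL96,BLM,BM,ZK} rest on finite generation assumptions, which are lost when the number of coordinates is unbounded.

Our main theorem needs no assumption of this kind. Fix a nontrivial additive character $\psi$ of $\F$. If $Q$ is a form of degree $d$ on $\F^n$ and $\tilde Q$ is the symmetric multilinear form with $\tilde Q(x,\ldots,x)=Q(x)$, the \emph{bias} of $Q$ is the mean of $\psi(\tilde Q(x_1,\ldots,x_d))$. For $d=2$ it equals $|\F|^{-\operatorname{rank}Q}$, and in general small bias is equivalent to large partition rank of $\tilde Q$ (\cite{J,Lov}). Call $P$ \emph{$\beta$-uniform} if every nontrivial linear combination of its coordinates has bias at most $\beta$.

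\begin{theorem}\label{main}
For all $\F,d,m$ and $\delta>0$ there exist $\beta,c>0$ such that the following holds for all $n,N\in\N$. Let $P:\F^n\to\F^N$ be a $\beta$-uniform homogeneous polynomial map of degree $d$ and let $A\subset\F^N$ have density at least $\delta$. Then
$$a+\spn\big\{P(x):x\in\spn(x_1,\ldots,x_m)\big\}\subset A$$
for a proportion at least $c$ of all $(a,x_1,\ldots,x_m)\in\F^N\times(\F^n)^m$.
\end{theorem}

For $m=1$ the configuration is the line $\{a+\lambda P(x):\lambda\in\F\}$. Two points of such a line can be found by Fourier analysis. If $\beta$ were allowed to depend on $N$, then $P$ would be equidistributed and the whole line would come from the linear theory. In Theorem \ref{main}, however, $N$ may be of order $n^d$, so that there are only $\exp(O(N^{1/d}))$ admissible differences.

In particular Conjecture \ref{conj} becomes true once a generic subspace of relative dimension $O(1/n)$ is factored out.

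\begin{corollary}\label{generic}
For all $\F,d,m$ and $\delta>0$ there exists $C\in\N$ such that the following holds for large $n$. Let $H\subset S^d(\F^n)$ be spanned by $Cn^{d-1}$ random elements. With probability at least $0.99$, every union $A$ of cosets of $H$ of density at least $\delta$ contains a set $a+S^d(W)$ with $\dim W=m$.
\end{corollary}
\begin{proof}
Take $\beta<1$ and $c$ from Theorem \ref{main}. By \cite{J}, a multilinear form of bias at least $\beta$ is a sum of boundedly many products of two multilinear forms in complementary nonempty sets of arguments. So there are only $|\F|^{O(n^{d-1})}$ such forms. A given nonzero functional vanishes on $H$ with probability $|\F|^{-Cn^{d-1}}$. Hence, for large $C$, the map $x\mapsto x^d+H$ is $\beta$-uniform with probability at least $0.99$. For large $n$ the linearly dependent $m$-tuples have proportion less than $c$.
\end{proof}

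Here is an explicit instance. For odd $p$, all quadratic forms on the $\F_p$-space $\F_{p^n}$ arise as $\operatorname{Tr}\sum_{0\le j\le n/2}a_jx^{1+p^j}$. We may keep all but boundedly many of these monomials.

\begin{corollary}
Let $p$ be an odd prime and $\delta>0$. There exists $R$ such that for $1\le k\le n/2-R$ every $A\subset(\F_{p^n})^k$ of density at least $\delta$ contains a $p$-term arithmetic progression with difference $(x^{1+p},x^{1+p^2},\ldots,x^{1+p^k})$ for some $x\neq0$.
\end{corollary}
\begin{proof}
If not all $a_j$ vanish, the radical of $\operatorname{Tr}\sum_{j=1}^ka_jx^{1+p^j}$ consists of the roots of the nonzero polynomial $\sum_j\big(a_j^{p^k}x^{p^{k+j}}+(a_jx)^{p^{k-j}}\big)$. Thus the rank is at least $n-2k\ge2R$ and Theorem \ref{main} applies.
\end{proof}

We do not prove Conjecture \ref{conj} itself, and we treat neither characteristic $p\le d$ nor multidimensional patterns such as corners. Uniformity enters our argument in one place only, Lemma \ref{orderone}, which concerns correlations between \emph{two} points. This suggests the following as the next case to decide.

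\begin{question}
Fix $\delta>0$ and a function $\varepsilon$ with $\varepsilon(\beta)\to0$ as $\beta\to0$. Does Conjecture \ref{conj} hold for those $A$ for which, for each $\beta$, the forms of bias below $\beta$ carry at most $\varepsilon(\beta)$ of the Fourier mass of $1_A$?
\end{question}

\section{Preliminaries}

The plan is that of Furstenberg's proof of Szemer\'edi's Theorem (\cite{F}). We pass to a measure preserving system, take a factor which is as large as possible among those satisfying the theorem, and show that all translates of a set are independent over this factor. Bergelson's PET induction (\cite{B87}) reduces the last statement to the vertices of certain boxes. A dependence between two vertices produces an almost periodic function, which can be added to the factor.

A dependence on a larger box need not produce one. For instance, any linear combination of minors of a symmetric matrix is an affine function on each line $\{a+\lambda xx^T\}$, although its degree may be as large as $n$. This resembles Ledrappier's example (\cite{Led}). The main step, Lemma \ref{corner}, shows that a minimal dependence always has such an algebraic source, namely a group of characters. A canonical Ramsey theorem then allows us to add these characters to the factor as well.

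Lemma \ref{corner} draws on three older ideas. Square arrays of joinings appear in Ryzhikov's work on pairwise independent joinings (\cite{Ryz}). That two commuting quasigroup laws come from an abelian group goes back to Toyoda (\cite{Toy}). Adjoining parameters to make a relation single-valued is a step in Hrushovski's group configuration theorem (\cite[Chapter 5]{Pil}). None of these results is used below.

\medskip

Let $V$ be the $\F$-vector space with a countably infinite basis $I$, and let $V_n$ be spanned by the first $n$ basis vectors. Write $G(W)=S^d(W)$ for $W\subset V$ and $G=G(V)$. An \emph{$m$-cube} is a coset $a+G(W)$ with $\dim W=m$. Since $d<p$ we have:
\begin{itemize}
\item[(P)] Regard a nonzero $u\in S^j(\F^r)$, $j\le d$, as a polynomial map $V^r\to S^j(V)$. Its $j$-fold finite difference, with increments $w_1,\ldots,w_j$ placed in the coordinates of one fixed monomial of $u$, is $\kappa w_1\cdots w_j$ for a constant $\kappa\neq0$.
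\end{itemize}
For a finite dimensional $U$ and a character $\theta$ of $G(U)$ let $\bias_U\theta$ be the mean of $\theta(x_1\cdots x_d)$ over $U^d$. This is the probability that $\theta$ is trivial on $x_1\cdots x_{d-1}U$. Note the following.
\begin{itemize}
\item[(M)] Restricting an argument of a multilinear map to a subspace does not decrease the probability that the map vanishes.
\end{itemize}
So for $\theta\in\widehat G$ the number $\bias_U\theta$ decreases to a limit $b(\theta)$ as $U$ grows. By \cite{Lov}, $\bias_U(\theta\theta')\ge\bias_U\theta\cdot\bias_U\theta'$. Hence $\cL=\{\theta:b(\theta)>0\}$ is a subgroup of $\widehat G$.

We need one deep colouring result, a special case of the nilpotent polynomial Hales-Jewett Theorem (\cite{BL03}, see also \cite{ZK}).

\begin{theorem}[Bergelson-Leibman]\label{nil}
Let a nilpotent group act minimally on a compact metric space and let $O$ be a nonempty open set. Let $g_1,\ldots,g_k$ map the finite subsets of $\N$ to the group, each being a pointwise product of finitely many maps $\alpha\mapsto\prod_{a\in\alpha^j}\gamma_a$ with $j\ge1$ and commuting elements $\gamma_a$. Then $O\cap\bigcap_ig_i(\alpha)^{-1}O\neq\emptyset$ for some nonempty $\alpha$.
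\end{theorem}

Let $\GL$ be the group of automorphisms of $V$ which fix all but finitely many basis vectors, and put $\Gamma=G\rtimes\GL$. For $J\subset I$ let $\Gamma_J\subset\Gamma$ be the analogous group for $\spn J$. Suppose that $\Gamma$ acts on a standard probability space $(X,\mu)$, preserving $\mu$. We write $T_u$ for the action of $u\in G$. A function is \emph{supported on} a finite set $B\subset I$ if it is fixed by every element of $\GL$ which fixes $B$ pointwise. Bounded real functions of finite support are \emph{local}, and $X$ is a \emph{system} if they are dense in $L^2$. A \emph{factor} is a $\Gamma$-invariant $\sigma$-algebra. Conditioning on a factor preserves supports.

For finite $Z\subset I$ let $\cX^Z$ be the $\sigma$-algebra generated by the local functions supported away from $Z$. Approximating by local functions and moving their supports, one sees:
\begin{itemize}
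\item[(S)] Let $f$ be fixed by all finitary permutations of an infinite set $J\subset I$. Then $f$ is $\cX^Z$-measurable for each finite $Z\subset J$. If $J$ is cofinite, $f$ is supported on $I\setminus J$.
\end{itemize}
Tuples of a given length which are linearly independent modulo $\spn B$ form a single orbit of the stabiliser of $B$, and almost all tuples from $V_n$ are of this kind as $n\to\infty$. So inside an integral, basis vectors outside the supports may be replaced by random vectors of $V_n$, with an error $o(1)$. For example, if $f$ is local with spectral measure $\sigma_f$ on $\widehat G$ and $x_1,\ldots,x_d$ are independent modulo its support, then
\begin{equation}\label{spec}
\int f\cdot T_{x_1\cdots x_d}f\,d\mu=\int b\,d\sigma_f .
\end{equation}
A system is \emph{regular} if $\sigma_f(\cL\setminus\{1\})=0$ for all $f\in L^2$. A factor $\cY$ is \emph{good} if $\mu\big(\bigcap_{u\in G(W)}T_uC\big)>0$ whenever $C\in\cY$ has positive measure and finite support and $W$ is spanned by finitely many basis vectors outside that support.

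The following lemma uses Austin's construction of sated extensions (\cite{Aus}).

\begin{lemma}\label{sated}
Every regular system has a regular extension with a good factor $\cY$ such that the following holds. If $Z\subset I$ is finite and $\cY'$ is a good factor for the action of $\Gamma_{I\setminus Z}$ with $\cY\subset\cY'\subset\cY\vee\cX^Z$, then $\cY'=\cY$.
\end{lemma}
\begin{proof}
Consider pairs $(X,\cY)$ consisting of a regular system and a good factor, starting with the trivial factor. Say that $(X',\cY')$ extends $(X,\cY)$ if $X'$ extends $X$ and $\cY'\supset\cY$. The inverse limit of a sequence of pairs is a pair. Indeed, if $C\in\bigvee_n\cY_n$ has positive measure and finite support, then so has $\{\E(1_C\mid\cY_n)>1-|G(W)|^{-1}\}$ for large $n$, and we apply the goodness of $\cY_n$ to this set.

Build such a sequence in which the $n$-th extension brings $\|\E(f_n\mid\cY)\|_2$ within $1/n$ of its supremum over all extensions. Here $f_n$ runs infinitely often through each member of a countable dense subset of each $L^2$-space encountered. In the limit $(X,\cY)$, no further extension changes $\E(f\mid\cY)$ for any $f\in L^2(X)$.

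A bijection $I\to I\setminus Z$ identifies $\Gamma$ with $\Gamma_{I\setminus Z}$. It acts on each local function as any finitary permutation which agrees with it on the support, and so identifies $(X,\cY)$ with $(\cX^Z,\cY\cap\cX^Z)$. Thus $X$, with the action of $\Gamma_{I\setminus Z}$ and the factor $\cY'$, is an extension of $(X,\cY)$. Hence $\E(f\mid\cY')=\E(f\mid\cY)$ for all $\cX^Z$-measurable $f$, and therefore for all $\cY\vee\cX^Z$-measurable $f$.
\end{proof}

Finally we define boxes. Let $U$ be spanned by finitely many basis vectors, the \emph{parameters}, and let $y_1,\ldots,y_s$ be disjoint tuples of further basis vectors. Let
$$h_i(y_i)=\sum_lc_{il}\,y_{il}\neq0,\qquad c_{il}\in S^{d-1}(U).$$
The $2^s$ subset sums of $h_1(y_1),\ldots,h_s(y_s)$ are the \emph{vertices} of a \emph{box of order $s\ge1$}. The set of all basis vectors involved is its \emph{carrier}, and its \emph{copies} are its images under permutations of $I$. For a local function $f$ supported away from the carrier put $[f]=\int\prod_uT_uf\,d\mu$, where $u$ runs through the vertices.

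Up to a common translation, the vertices can be written as $\sum_ih_i(y_i^{\omega_i})$, $\omega\in\{0,1\}^s$, with random tuples $y_i^0,y_i^1$ from $V_n$. So $s$ applications of the Cauchy-Schwarz inequality give the usual box norm estimates (cf.\ \cite{Host}):
\begin{align}
\Big|\int\prod_uT_uf_u\,d\mu\Big|^{2^s}&\le\prod_u[f_u],\label{gcs}\\
\Big|\operatorname*{avg}_{y_1,\ldots,y_s}\int T_{\sum_ih_i(y_i)}f\cdot\prod_{i=1}^sg_{i,y}\,d\mu\Big|^{2^s}&\le[f]+o(1).\label{vn}
\end{align}
In \eqref{vn} the tuples $y_i$ range over $V_n$, the function $g_{i,y}$ is bounded by $1$ and does not depend on $y_i$, and the error is uniform in the $g_{i,y}$.

\section{Proof of the main Theorem}

We begin with the reduction to boxes.

\begin{lemma}\label{pet}
Let $u_0,\ldots,u_k\in G$ be distinct and let $f_0,\ldots,f_k$ be local functions with empty support on some system. If $[f_0]=0$ for every box, then $\int\prod_iT_{u_i}f_i\,d\mu=0$.
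\end{lemma}
\begin{proof}
We prove more. Divide the basis vectors occurring into parameters and a tuple $x$ of variables, and let $\deg$ denote the degree in $x$. We assume that $\deg(u_i-u_j)\ge1$ for $i\neq j$ and allow $f_1,\ldots,f_k$ to be supported on the parameters. The case $k=0$ follows from \eqref{vn}. Let $D=\max\deg(u_i-u_j)$.

If $D=1$, translate so that $u_0=0$ and absorb the constant terms into $f_1,\ldots,f_k$. Then $u_i=h_i(x)$ is linear. Replace $x$ by $y_1+\cdots+y_k$ and translate by $-\sum_ih_i(y_i)$. Now the $i$-th factor does not depend on $y_i$, and \eqref{vn} applies.

Let $D\ge2$ and choose a \emph{base} $u_*$ among the $u_i$ with $\deg(u_0-u_*)=D$. Translate so that $u_*=0$. The integral is $\int f_*\Xi(x)$ with $\Xi(x)=\prod_{i\neq*}T_{u_i(x)}f_i$, and it is unchanged if $x$ is replaced by a new tuple of basis vectors. By Bessel's inequality it suffices to prove that these copies of $\Xi$ are orthogonal, that is,
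$$\int\Xi(x+y)\,\Xi(x+y')\,d\mu=0$$
for new parameters $y,y'$. This is an integral of the same kind, once we merge terms whose difference does not involve $x$. The term $u_0(x+y)$ is not merged. Indeed, its difference from $u_0(x+y')$ has degree $D-1$ as $D<p$, and its differences from the other terms involve $x$ even when $y=y'$.

It remains to see that this process stops. If all $u_i$, $i\neq*$, have degree $D$ and the same leading form, then $D$ drops. Otherwise let $w_j$ be the number of distinct leading forms of degree $j$ among the $u_i$, $i\ne*$. Choose $l\neq*$ with $e=\deg u_l$ minimal; if $e=D$, choose it so that $u_l$ and $u_0$ have different leading forms. Then $u_l(x+y)$ is a base for the new family. Relative to it $w_j$ is unchanged for $j>e$ and $w_e$ drops by one. So $(D,w_D,\ldots,w_1)$ decreases lexicographically.
\end{proof}

The next three lemmas are combinatorial. They lead to multiple recurrence for sets which are described by characters.

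\begin{lemma}\label{canon}
For each $m$ there exists $N$ such that every function on an $N$-cube, with arbitrary range, is constant or injective on some $m$-cube.
\end{lemma}
\begin{proof}
By compactness it is enough to treat a function $\lambda$ on $G$. Assume that it is injective on no $m$-cube. Let $V_m$ have the basis $e_1,\ldots,e_m$ and let $V'$ be spanned by the remaining basis vectors. For $W\subset V'$ let $G^+(W)$ be the kernel of the projection $G(V_m\oplus W)\to G(V_m)$. For $w\in W^m$ let $\tau_w\in\GL$ send $e_i$ to $e_i+w_i$ and fix $V'$. The affine maps $u\mapsto a+\tau_wu$, with $a\in G^+(W)$ and $w\in W^m$, form a group $\cN(W)$. It is nilpotent since the $\tau_w$ commute and $\tau_w-1$ raises the degree in $V'$.

We claim that each finite colouring of $\cN(V')$ has a monochrome coset $g\,\cN(W)$ with $\dim W=m$. By passing to a minimal subshift, it suffices to find, for a minimal action and a nonempty open set $O$, such a $W$ with $O_W=\bigcap_{g\in\cN(W)}g^{-1}O\neq\emptyset$. Suppose that $O_W\neq\emptyset$, and let $x_\alpha$ be the sum of a finite set $\alpha$ of basis vectors not used so far. The kernel of the retraction $\cN(W+\F x_\alpha)\to\cN(W)$ consists of finitely many expressions $g_i(\alpha)$ as in Theorem \ref{nil}. Applying that theorem to $O_W$ we get $O_{W+\F x_\alpha}\ne\emptyset$ for some $\alpha\neq\emptyset$. The claim follows in $m$ steps.

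Colour $g\in\cN(V')$ by a pair $u\neq u'$ in $G(V_m)$ with $\lambda(gu)=\lambda(gu')$, and take a monochrome coset $g\,\cN(W)$. With $\lambda'=\lambda\circ g$ we have $\lambda'(a+\tau_wu)=\lambda'(a+\tau_wu')$ for all $a\in G^+(W)$ and $w\in W^m$. Put $v=u-u'$ and replace $a$ by $a+u'-\tau_wu'$. This gives
$$\lambda'(a+u+\tau_wv-v)=\lambda'(a+u').$$
The right side does not depend on $w$, so each $\tau_wv-v$ is a period of the function $a\mapsto\lambda'(a+u)$ on $G^+(W)$. By (P) these periods generate a group containing $G(W)$. Thus $\lambda$ is constant on the $m$-cube $g(u+G(W))$.
\end{proof}

In particular, a colouring of a large cube with boundedly many colours is constant on a large subcube. We refer to this as \emph{colouring}. Write $\|\cdot\|$ for the distance to $0$ in $\R/\Z$.

\begin{lemma}\label{core}
For each $m$ there exists $N$ with the following property. If $\Lambda$ is an abelian group and $f$ maps an $N$-cube to $\Lambda\setminus\{0\}$, then there is a homomorphism $z:\Lambda\to\R/\Z$ such that $\|z(f(u))\|>1/5$ for all $u$ in some $m$-cube.
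\end{lemma}
\begin{proof}
First suppose that all values have infinite order. Choose a homomorphism $\zeta:\Lambda\to\R$ which vanishes at none of them, and put $\lambda(u)=\lfloor\log_2|\zeta f(u)|\rfloor$. On some $m$-cube $\lambda$ is constant modulo $5$, and either constant or injective. If it is constant, we can scale $\zeta$ so that $|\zeta f(u)|\in[1/4,1/2)$ there. If it is injective, the numbers $|\zeta f(u)|$ increase by factors of at least $16$, and nested intervals give $r\in\R$ with $\|r\zeta f(u)\|\ge1/4$ for all of them. Let $N_1$ be a dimension which suffices for this.

There is a $q_0$ such that $N_1$ also suffices when all values have order above $q_0$. If not, take counterexamples on a fixed $N_1$-cube $Q$ whose orders tend to infinity, and let $R_j\subset\Z^Q$ be their groups of relations. We may assume that $1_{R_j}\to1_R$ pointwise. The generators of $\Z^Q/R$ have infinite order, so $R^\perp$ meets the open set of those points of $(\R/\Z)^Q$ which have the required property. The Haar measures of the groups $R_j^\perp$ converge to that of $R^\perp$, so $R_j^\perp$ meets this set for large $j$, a contradiction.

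By colouring, it remains to treat the case that all values have the same order $q\le q_0$. Let $\ell$ be a prime factor of $q$. The elements $(q/\ell)f(u)$ are nonzero vectors over $\F_\ell$. Fix an ordered basis of their span and let $\lambda(u)$ be the position of the last nonzero coordinate. On a large subcube $\lambda$ is constant or injective. In both cases some linear functional vanishes at none of these vectors, and we extend it to $z:\Lambda\to\R/\Z$. By colouring, $z\circ f$ is a nonzero constant on some $m$-cube, and a multiple of $z$ is as required.
\end{proof}

A \emph{character group} on a probability space is a group of measurable functions of modulus one, each of which is constant or has mean zero. Its elements are called \emph{characters}. The joint distribution of finitely many characters is the Haar measure of a coset in a torus, as one sees from its Fourier coefficients. An event is \emph{$(K,\varepsilon)$-simple} if its indicator is within $\varepsilon$, in $L^2$, of the span of $K$ characters. By orthogonality the coefficients may be taken of modulus at most $1$.

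\begin{lemma}\label{linear}
Let $m\in\N$, $\delta>0$ and $\varepsilon=\delta/(20|G(V_m)|)$. For each $K$ there exists $\varepsilon'>0$ such that for each $K'$ there exists $N$ with the following property. Let events $C_u$ of probability at least $\delta$ be indexed by an $N$-cube. If all are both $(K,\varepsilon)$-simple and $(K',\varepsilon')$-simple for one character group, then $\bigcap_{u\in Q}C_u$ has positive probability for some $m$-cube $Q$.
\end{lemma}
\begin{proof}
Let $\Phi_u=\sum_{k\le K}a_{uk}\chi_{uk}$ and $\Phi_u'=\sum_{K<k\le K+K'}a_{uk}\chi_{uk}$ be the two approximations, and write $\chi_u^n=\prod_k\chi_{uk}^{n_k}$ for $n\in\Z^{K+K'}$. Put $\eta=\varepsilon/(2K)$. Let $\phi$ be a continuous function from the unit circle to $[0,1]$ which equals $1$ within distance $\eta/2$ of $1$ and vanishes beyond distance $\eta$. For an $m$-cube $Q$ with a chosen point $o$ define the weight
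$$w=\prod_{u\in Q}\prod_{k\le K}\phi(\chi_{uk}\overline{\chi_{ok}}).$$

Fix a point in the support of the joint distribution of all $\chi_{uk}$. By colouring we may assume that, for each $k$, the coordinates of this point and the coefficients $a_{uk}$ vary by less than $\eta/4$ with $u$. Then $|\Phi_u-\Phi_o|\le\varepsilon$ wherever $w>0$. Moreover $\int w\ge c_0$ for some $c_0\in(0,1]$ depending only on $\eta$, $K$ and $|Q|$, because a covering argument bounds from below the Haar measure of a ball centred on the coset. Put $\varepsilon'=\varepsilon\sqrt{c_0}$.

Let $M$ be large in terms of all constants so far, including $K'$. We pass to a subcube with the following property, for all $m$-cubes $Q$ in it.
\begin{itemize}
\item[$(*)$] If vectors $n_u$, $u\in Q$, have entries bounded by $M$, $n=\sum_un_u$, and $\chi_v^n$ is nonconstant for some $v\in Q$, then $\prod_u\chi_u^{n_u}$ is nonconstant.
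\end{itemize}
There are boundedly many $n$ to consider and we treat them in turn. By colouring we may assume that $\chi_u^n$ is constant for all $u$ or for none. In the latter case apply Lemma \ref{core} to the group of characters modulo constants. We get $z$ with $\|z(\chi_u^n)\|>1/5$ on a large subcube. By colouring, the $z(\chi_{uk})$ vary with $u$ as little as we wish. Then $z(\prod_u\chi_u^{n_u})$ is close to $z(\chi_o^n)$ and hence nonzero. This proves $(*)$.

Fix an $m$-cube $Q$ in this subcube and let $\nu$ be the probability measure with density proportional to $w$. The weight is uniformly approximated by combinations of products $\prod_u\chi_u^{n_u}$ with $\sum_un_u=0$. By $(*)$ these are uncorrelated with the characters occurring in $\Phi_o$ and in any $|\Phi_u-\Phi'_u|^2$. So, for large $M$, passing to $\nu$ changes the means of these functions by at most $\varepsilon^2$. Consequently
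$$\|\Phi_u-\Phi'_u\|_{L^2(\nu)}\le3\varepsilon,\qquad\|1_{C_u}-\Phi'_u\|_{L^2(\nu)}\le\varepsilon,\qquad\Big|\int\Phi_o\,d\nu\Big|\ge\delta-2\varepsilon .$$
Thus each $1_{C_u}$ is within $5\varepsilon$ of $\Phi_o$ in $L^1(\nu)$, and $\nu(\bigcap_{u\in Q}C_u)\ge\delta-7\varepsilon-10\varepsilon|Q|>0$.
\end{proof}

From now on $X$ is a regular system and $\cY$ is as in Lemma \ref{sated}. We abbreviate $\E(f\mid\cY)$ to $\E f$ and denote the fibre measures by $\mu_y$. The relative square $X\times_\cY X$ is a system, not necessarily regular, and $\|\E f\|_2^2=\int f\otimes f$. In particular
$$[f\otimes f]=\Big\|\E\prod_uT_uf\Big\|_2^2 .$$
Call a box \emph{null} if this vanishes for all local $f$ with $\E f=0$ which are supported away from its carrier. Our aim is to show that all boxes are null.

Say that a local function $f$ is \emph{almost periodic} if for almost every $y$ there is an $r$ such that for every $m$ there is an $N$ with the following property: each $N$-dimensional $W\subset V$ contains an $m$-dimensional $W'$ for which the functions $T_uf$, $u\in G(W')$, span a space of dimension at most $r$ in $L^2(\mu_y)$.

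\begin{lemma}\label{ap}
Almost periodic functions are $\cY$-measurable. In particular $\cY$ contains the $\sigma$-algebra $\cI$ of $G$-invariant sets.
\end{lemma}
\begin{proof}
These functions form a $\Gamma$-invariant algebra, which contains the local functions measurable for $\cY$ or for $\cI$. By Lemma \ref{sated} it suffices to show that the factor they generate is good. Let $C$ be a finitely supported set of positive measure in it, and let $m$ be given. Choose $\delta>0$ such that $\mu_y(C)>\delta$ with positive probability, and $\varepsilon$ with $9\varepsilon^2|G(V_m)|<\delta$. Choose an almost periodic $f$ and a number $r$ such that, with positive probability, in addition $\|1_C-f\|_{L^2(\mu_y)}<\varepsilon$ and $r$ is admissible for $f$ at $y$. Take $m'$ large in terms of $m,r,\varepsilon$ and $\|f\|_\infty$.

For large $N$, the set of $y$ at which the two inequalities hold and the property above holds with $r,m',N$ has positive measure and finite support. As $\cY$ is good, there is an $N$-dimensional $W$, spanned by new basis vectors, such that with positive probability all $T_uy$, $u\in G(W)$, lie in this set. For such a $y$ take $W'$ as above. By colouring there is an $m$-cube in $G(W')$ on which the $T_uf$ are within $\varepsilon$ of each other in $L^2(\mu_y)$. The corresponding translates of $C$ have $\mu_y$-measure above $\delta$ and differ from each other in measure at most $9\varepsilon^2$. So their intersection has positive $\mu_y$-measure. Since $G(W)$ contains only finitely many $m$-cubes, all equivalent for our purpose, we are done.
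\end{proof}

\begin{lemma}\label{orderone}
Boxes of order one are null.
\end{lemma}
\begin{proof}
Call a real function $H\in L^2(X\times_\cY X)$ a \emph{biased kernel} if it has finite support and its spectral measure is concentrated on $\cL$. On each fibre it defines a Hilbert-Schmidt operator. Let $H_\beta$ be the spectral projection of $H$ to $\{b\ge\beta\}$. It has the same support and tends to $H$ as $\beta\to0$.

We first claim that for biased kernels $H,H'$ the function
$$\varphi(x)=\int H(x,x')H'(x,x')\,d\mu_y(x')$$
is $G$-invariant. We may assume that $H=H_\beta$ and $H'=H'_\beta$. Then $\varphi\in L^1(X)$ has finite support, and under $G(V_n)$ it involves only characters of bias at least $\beta^2$. Let $W$ be spanned by so many basis vectors outside the support that $d-1$ random vectors of $W$ are dependent with probability less than $\beta^2$. Let $c$ range over the products of $d-1$ independent vectors of $W$. By (M), if $V_n\supset W$, each character involved is trivial on some $cV_n$. So $\prod_c(1-D_{c,n})\varphi=0$, where $D_{c,n}$ denotes averaging over $cV_n$. Let $D_c=\lim_nD_{c,n}$. If $g$ is local with the same support as $\varphi$, then \eqref{spec} and regularity give
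$$\|D_cg\|_2^2=\int b\,d\sigma_g=\|\E(g\mid\cI)\|_2^2,$$
whence $D_cg=\E(g\mid\cI)$. By truncation the same holds for $\varphi$. Thus $0=\prod_c(1-D_c)\varphi=\varphi-\E(\varphi\mid\cI)$, as claimed.

By Lemma \ref{ap}, $\varphi$ is constant on fibres. So
\begin{equation}\label{diag}
\int H(x,x')\overline{H'(x,x')}\,d\mu_y(x')=\langle H,H'\rangle_y\quad\text{for $\mu_y$-almost all }x,
\end{equation}
and the Hilbert-Schmidt inner product on the right is a $G$-invariant function of $y$. In particular $\langle H_\beta,H-H_\beta\rangle_y$ vanishes, being invariant with integral zero over every invariant set. Hence $\|H_\beta\|_y\le\|H\|_y$. If $H$ and $H'$ are bounded, the operator product $H_\beta\circ H'_\beta$ therefore converges to $H\circ H'$ in $L^2$, and its spectrum lies in $\{b\ge\beta^2\}$. So bounded biased kernels are closed under operator products.

Now suppose that $\E f=0$ and $[f\otimes f]>0$ for a box with vertices $0$ and $\sum_lc_ly_l$, where $c_1\ne0$, say. Averaging over the $y_l$ and the parameters we see that the spectral measure of $f\otimes f$ gives positive mass to those $\theta$ with the following property: for some $\eta>0$ and infinitely many $n$, $\theta$ is trivial on $c_1V_n$ for a proportion at least $\eta$ of all choices of the parameters in $V_n$. A set of density $\eta$ contains a proportion at least $\eta^{2^{d-1}}$ of all $(d-1)$-dimensional parallelepipeds. Taking finite differences and using (M) and (P), we get $b(\theta)\ge\eta^{2^{d-1}}$. Therefore
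$$H=\lim_n\operatorname*{avg}_{x_1,\ldots,x_d\in V_n}T_{x_1\cdots x_d}(f\otimes f)$$
is a nonzero bounded biased kernel. On each fibre it is positive semidefinite and annihilates the constants.

Fix a typical $y$. Let $\cA$ be the closure, in Hilbert-Schmidt norm, of the complex algebra generated by the operators $T_uH$ on $L^2(\mu_y)$. Then \eqref{diag} holds throughout $\cA$. By the invariance of inner products each $T_u$ induces an isometric automorphism $\alpha_u$ of $\cA$. The spectral measures of $\alpha$ are concentrated on $\cL$, since for a countable total set of vectors they integrate over $y$ to spectral measures of biased kernels.

Being a self-adjoint algebra of Hilbert-Schmidt operators, $\cA$ is an orthogonal sum of full matrix algebras. Each of them is finite dimensional. To see this, let $\phi_1,\ldots,\phi_r$ be an orthonormal basis for the range of a minimal projection, and let $U_1,\ldots,U_k\in\cA$ be partial isometries from this range to mutually orthogonal spaces. By \eqref{diag} the $k$ vectors $(U_i\phi_l(x))_{l\le r}\in\mathbb C^r$ are nonzero and orthogonal for almost all $x$. So $k\le r$.

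Let $\eta>0$ and let $\Pi\in\cA$ be the spectral projection of $H$ for $[\eta,\infty)$. It lies under a finite sum $\sum_iE_i$ of minimal central projections, each of finite rank. The $\alpha_u$ permute the minimal central projections. If $R_i\subset G$ is the stabiliser of $E_i$, the spectral measure of $E_i$ is thus a multiple of the Haar measure of $R_i^\perp$, which must be concentrated on $\cL$. As $\cL$ is a group, the same holds for $R^\perp$, where $R=\bigcap_iR_i$. So for all finite dimensional $U$,
$$\Pr_{x\in U^d}(x_1\cdots x_d\in R)=\int_{R^\perp}\bias_U\theta\,d\theta\ \ge\int_{R^\perp}b(\theta)\,d\theta>0 .$$
Hence there is a $k$ such that every $w\in V^k$ satisfies $u(w)\in R$ for some nonzero $u\in S^d(\F^k)$. Colour $w$ by such a $u$. If $\dim W$ is large, the Hales-Jewett Theorem gives a monochrome set $w+(W')^k\subset W^k$ with $\dim W'=m$, and then $G(W')\subset R$ by (P).

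For each local $g$ the function $\Pi g$ is local, as $H$ is a bounded kernel. For $u\in R$ its translate $T_u\Pi g$ lies in the range of $\sum_iE_i$. So $\Pi g$ is almost periodic and hence $\cY$-measurable. But $\E\Pi g=0$. Thus $\Pi=0$ for all $\eta$, which contradicts $H\neq0$.
\end{proof}

Suppose now that some box is not null, and fix one of minimal order $s$. By Lemma \ref{orderone} it has $t=2^s\ge4$ vertices. Let $J\subset I$ be infinite. Say that a $\sigma$-algebra $\cZ$ \emph{splits on $J$} if it is $\Gamma_J$-invariant and, for every copy of our box with carrier $Y\subset J$ and vertices $v_0,\ldots,v_{t-1}$, any $t-1$ of the $\sigma$-algebras $T_{v_r}\cX^Y$ are conditionally independent given $\cZ$.

\begin{lemma}\label{split}
\begin{enumerate}
\item[(a)] $\cY$ splits on $I$.
\item[(b)] Let $\cZ$ split on $J$, let $Z\subset J$ be finite and $u\in G(\spn Z)$. Then $\cZ'=\cZ\vee T_u\cX^Z$ splits on $J\setminus Z$. If $Y\subset J\setminus Z$ is finite, then $\E(\cdot\mid\cZ')$ maps $\cX^Y$-measurable functions to $\cZ\vee T_u\cX^{Y\cup Z}$-measurable ones.
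\end{enumerate}
\end{lemma}
\begin{proof}
(a) Attach local functions $f_\omega$, supported away from the carrier, to a nonempty proper subset of $\{0,1\}^s$. Some $\omega$ in this subset has a neighbour outside it, in direction $i$, say. Every other member differs from $\omega$ in a coordinate $l\neq i$, so its vertex does not depend on $y_l^{\omega_l}$. Apply \eqref{vn} on the relative square to the box with direction $i$ omitted, which is null. It follows that the conditional expectation of the product of the translates is unchanged if $f_\omega$ is replaced by $\E f_\omega$. Take this factor out and continue with the smaller subset.

(b) We may assume $u=0$. Take a copy of the box with carrier $Y\subset J\setminus Z$. For between $1$ and $t-1$ indices $r$ let $f_r$ be local functions supported away from $Y$, and put $g_r=f_r-\E(f_r\mid\cZ')$. It suffices to show that $\Xi=\prod_rT_{v_r}g_r$ is orthogonal to $\phi h$ whenever $\phi$ is bounded and $\cZ$-measurable and $h$ is local and supported away from $Z$.

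Let $\sigma_1,\sigma_2,\ldots$ exchange $Z$ with disjoint subsets of $J$ not used so far. Then $\int\phi h\,\Xi=\int h\cdot\sigma_n(\phi\,\Xi)$ for all $n$. By (S), $\sigma_ng_r$ is $\cX^Z$-measurable, so $\E(g_r\cdot\sigma_ng_r\mid\cZ)=0$. By symmetry $\E(\sigma_ng_r\cdot\sigma_{n'}g_r\mid\cZ)=0$ for $n\ne n'$. These products are $\cX^Y$-measurable, again by (S). Since $\cZ$ splits, the functions $\sigma_n(\phi\,\Xi)$ are pairwise orthogonal. Hence $\int\phi h\,\Xi=0$.

For the last assertion let $f$ be local with support $B$ disjoint from $Y$. Approximate $\E(f\mid\cZ')$ by a sum of products $\phi h$ as above. It is fixed by the permutations of $J\setminus(B\cup Z)$, and one of these moves the supports of all the $h$ off $Y$.
\end{proof}

Take two copies of the box, with disjoint carriers $Y,Z$ and vertices $v_r$ and $u_i$ respectively, where $v_0=u_0=0$. For a local function $g$ supported away from $Y\cup Z$ define
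$$g^\sharp=\E\Big(\prod_{r\neq0}\prod_{i\neq0}T_{v_r+u_i}g\ \Big|\ \cY\vee\cX^{Y\cup Z}\Big).$$

\begin{lemma}\label{corner}
For each finite $B\supset Y\cup Z$ there is a $\sigma$-algebra $\cY^*\supset\cY$ with the following properties.
\begin{enumerate}
\item[(a)] $\E(f\mid\cY^*)=\E f$ for all $f$ supported on $B$.
\item[(b)] Almost every fibre of $\cY^*$ carries a character group such that the following holds. If $|g|\le1$ and $g$ is supported on $B\setminus(Y\cup Z)$, then on almost every fibre $g^\sharp=\sum_ja_j\chi_j$ with characters $\chi_j$ and $\sum_j|a_j|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: adjoining parameters.} Take further copies of the box with disjoint carriers $Z_1,Z_2,\ldots$ outside $B$, such that $J=I\setminus\bigcup_nZ_n$ is infinite. Let $u^{(n)}_i$ be their vertices. Put $\cS_n=T_{u^{(n)}_i-u^{(n)}_j}\cX^{Z_n}$, where $(i,j)$ depends on $n$ and runs infinitely often through each pair of distinct indices. Let $\cY_n=\cY\vee\cS_1\vee\cdots\vee\cS_n$ and $\cY^*=\bigvee_n\cY_n$.

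By Lemma \ref{split}, $\cY_n$ splits on $I\setminus(Z_1\cup\cdots\cup Z_n)$. So $\cY^*$ splits on $J$, by martingale convergence. Also $\cX^{Z_{n+1}}$ is independent of $\cS_{n+1}$ given $\cY_n$, which yields (a). The same argument, starting from $\cY\vee\cX^{Y\cup Z}$, shows that $g^\sharp$ does not change if $\cY$ is replaced by $\cY^*$ in its definition.

For the rest of the proof all $\sigma$-algebras are tacitly joined with $\cY^*$. Call $T_{v_r}\cX^Y$ \emph{row $r$}, call $T_{u_i}\cX^Z$ \emph{column $i$}, and call $T_{v_r+u_i}\cX^{Y\cup Z}$ \emph{entry $(r,i)$}. Let $\mathsf R_r$ and $\mathsf C_i$ be the conditional expectations on row $r$ and column $i$. By Lemma \ref{split}(b), $\mathsf C_i$ maps row $r$ to entry $(r,i)$ and is multiplicative on products of functions from $t-1$ different rows. The same holds with rows and columns exchanged.

Let $K$ be a product of bounded functions, one from each entry $(r',j)$ with $r'\neq r$ and $j\neq i$. We call
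\begin{equation}\label{medial0}
F=\E\big(K\mid\text{entry }(r,i)\big)=\mathsf C_i\mathsf R_rK=\mathsf R_r\mathsf C_iK
\end{equation}
a \emph{corner function} at $(r,i)$. Thus $g^\sharp$ is a corner function at $(0,0)$.

\emph{Step 2: a corner function is measurable with respect to the other entries of its column, and likewise of its row.} Let $\cR$ be generated by the rows other than $r$, and fix $j\neq i$. We first show that every $h$ in entry $(r,j)$ satisfies
\begin{equation}\label{nogain}
\E(h\mid\cR\vee\text{column }i)=\E(h\mid\cR).
\end{equation}
Translate by $-u_j$, which preserves $\cY^*$ and the rows. By linearity over $\cY^*$ we may then assume that $h$ is local and supported away from $Z$, while column $i$ has become $\cS=T_{u_i-u_j}\cX^Z$. Put $\cR_n=\cY_n\vee\bigvee_{r'\neq r}T_{v_{r'}}\cX^Y$, here without $\cY^*$. For infinitely many $n$, exchanging $Z$ with $Z_{n+1}$ fixes $h$ and $\cR_n$ and carries $\cS$ to $\cS_{n+1}$. Hence $\|\E(h\mid\cR_n\vee\cS)\|_2=\|\E(h\mid\cR_{n+1})\|_2$. Letting $n\to\infty$ we obtain \eqref{nogain}.

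Write $K=K_1K_2$, where $K_1$ collects the factors from column $j$, and put $h=\mathsf R_rK_1$. Then $\mathsf R_rK=h\cdot\mathsf R_rK_2$. If $\phi$ lies in column $i$, the product $\phi K_2$ involves only $t-1$ columns. So
$$\int\phi\,hK_2=\int\mathsf R_r\phi\cdot h\cdot\mathsf R_rK_2=\int\phi\cdot\mathsf R_rK=\int\phi F .$$
Thus $F=\mathsf C_i(hK_2)$, and \eqref{nogain} gives $F=\mathsf C_i\big(\E(h\mid\cR)K_2\big)$. The function in brackets is $\cR$-measurable, and $\mathsf C_i$ maps such functions to functions of the entries $(r',i)$, $r'\neq r$. The assertion about rows is symmetric.

\emph{Step 3: restricting to corner functions.} We now work on a typical fibre of $\cY^*$. Let $H_{ri}$ be the real $L^2$-space of entry $(r,i)$. Any $t-1$ entries of a row or column are independent. So multiplication followed by conditional expectation defines contractions
$$\rho_{ri}:\bigotimes_{j\neq i}H_{rj}\to H_{ri},\qquad\kappa_{ri}:\bigotimes_{r'\neq r}H_{r'i}\to H_{ri},$$
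and \eqref{medial0} says that
\begin{equation}\label{medial}
\rho_{ri}\circ\bigotimes_{j\neq i}\kappa_{rj}=\kappa_{ri}\circ\bigotimes_{r'\neq r}\rho_{r'i}.
\end{equation}
Let $E_{ri}$ be the closure of the range of this operator.

Fix rows $r\neq r'$. A \emph{transfer} in column $j$ is an operator $A:H_{r'j}\to H_{rj}$ of the form $Af=\kappa_{rj}(f\otimes a)$, where $a$ is an elementary tensor from the remaining $t-2$ entries of the column. Its adjoint is $f\mapsto\kappa_{r'j}(f\otimes a)$. It is Hilbert-Schmidt, its kernel being the conditional expectation of $a$ on two independent entries. Summing $AA^*$ over an orthonormal basis of elementary tensors $a$ gives $\kappa_{rj}\kappa_{rj}^*$.

Given transfers $A_j$, $j\neq i$, equation \eqref{medial} at $(r,i)$ and at $(r',i)$ provides a transfer $A$ in column $i$ with
$$\rho_{ri}\circ\bigotimes_jA_j=A\rho_{r'i},\qquad\rho_{r'i}\circ\bigotimes_jA_j^*=A^*\rho_{ri}.$$
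So for two families of transfers, $S=\bigotimes_jA_jA_j'^*$ satisfies $\rho_{ri}S=AA'^*\rho_{ri}$ and $\rho_{ri}S^*=A'A^*\rho_{ri}$. Consequently
\begin{equation}\label{comm}
\rho_{ri}^*\rho_{ri}\text{ commutes with }\bigotimes_{j\neq i}A_jA_j'^* .
\end{equation}
By summation it commutes with $\bigotimes_j\kappa_{rj}\kappa_{rj}^*$. So it preserves $\bigotimes_{j\ne i}L_j$, where $L_j$ is the closure of the range of $\kappa_{rj}$. As $\rho_{ri}$ maps this space onto a dense subspace of $E_{ri}$, we get $\rho_{ri}^*E_{ri}\subset\bigotimes_{j\neq i}L_j$.

Let $f\in E_{ri}$, so that $f\in L_i$ by \eqref{medial}. If $k\in H_{rj}$ is orthogonal to $E_{rj}$ and $h\in\bigotimes_{l\neq i,j}L_l$, then $\langle\rho_{ri}^*f,k\otimes h\rangle=\langle k,\rho_{rj}(f\otimes h)\rangle=0$. Hence $\rho_{ri}^*f\in\bigotimes_{j\neq i}E_{rj}$. By Step 2, $\rho_{ri}^*f$ is the function $f$ itself. With the symmetric argument we obtain
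$$E_{ri}\subset\bigotimes_{j\neq i}E_{rj},\qquad E_{ri}\subset\bigotimes_{r'\neq r}E_{r'i}.$$
So $\rho$, $\kappa$ and their adjoints restrict to the spaces $E_{ri}$, and from now on we use only these restrictions. Then \eqref{medial} and \eqref{comm} remain valid, and all $\rho_{ri}^*$ and $\kappa_{ri}^*$ are isometries.

\emph{Step 4: commutativity.} Let $S=AA'^*$ for transfers $A,A'$ in column $0$. Now $\kappa_{rj}\kappa_{rj}^*$ is the identity. So summing \eqref{comm} over the other columns shows that $S\otimes1\otimes\cdots\otimes1$ commutes with the projection $\rho_{ri}^*\rho_{ri}$ for each $i\ne0$. In terms of the form $\Lambda(f_0,\ldots,f_{t-1})=\int f_0\cdots f_{t-1}$ on $\prod_jE_{rj}$, this means that applying $S$ to $f_0$ has the same effect as applying a certain bounded operator to $f_i$. Given two such operators $S,S'$, move $S$ to an operator $U$ on $f_1$ and $S'$ to an operator $U'$ on $f_2$. Then
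$$\Lambda(SS'f_0,f_1,f_2,\ldots)=\Lambda(f_0,Uf_1,U'f_2,\ldots)=\Lambda(S'Sf_0,f_1,f_2,\ldots).$$
Since $\rho_{r0}^*$ is injective, $SS'=S'S$.

\emph{Step 5: the characters.} Let $A$ range over the transfers $E_{10}\to E_{00}$, and complexify. By Step 4 the operators $AA'^*$ commute, and so do the operators $A^*A'$. The former are compact, closed under adjoints and without common kernel. So $E_{00}$ has an orthonormal basis of joint eigenvectors $\chi$. On the span of the vectors $A^*\chi$ the operator $A_1^*A_2$ acts as $f\mapsto\langle f,A_2^*\chi\rangle A_1^*\chi$. These rank one operators commute only if that span is a line. Therefore
$$\chi=\chi'\chi'',$$
where $\chi'$ is a function of entry $(1,0)$, $\chi''$ is a function of the entries $(r,0)$ with $r\ge2$, and both have norm $1$. The three functions are pairwise independent. So $\chi\overline{\chi''}$ has norm $1$ and inner product $1$ with $\chi'$, whence $\chi'=\chi\overline{\chi''}$. It follows that $\chi=\chi|\chi''|^2$, so $|\chi''|=1$ by independence. Then $|\chi|=|\chi'|$, and by independence both equal $1$.

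Consider all functions $\chi$ of entry $(0,0)$ which factor in this way into functions of modulus one. They form a group. By pairwise independence, each of the numbers $|\int\chi|$, $|\int\chi'|$, $|\int\chi''|$ is the product of the other two. So all three are $0$ or all three are $1$. Thus we have a character group, and as $\chi$ runs through our basis, the $\chi'$ and the $\chi''$ are orthonormal as well.

Finally, \eqref{medial} shows that $g^\sharp=\kappa_{00}(f'\otimes f'')\in E_{00}$ with $\|f'\|_2,\|f''\|_2\le1$. Hence $\langle g^\sharp,\chi\rangle=\langle f',\chi'\rangle\langle f'',\chi''\rangle$. By the Cauchy-Schwarz and Bessel inequalities the moduli of these coefficients sum to at most $1$.
\end{proof}

\begin{lemma}\label{allnull}
All boxes are null.
\end{lemma}
\begin{proof}
Otherwise we are in the situation above. Take a local $f$, supported away from $Z$, with $|f|\le1$, $\E f=0$ and $[f\otimes f]>0$. Put
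$$D=\E\Big(\prod_{i\neq0}T_{u_i}f\ \Big|\ \cY\vee\cX^Z\Big).$$
This function is local by (S). We have $\E(fD)\neq0$, and $\E D=0$ by Lemma \ref{split}(a). Move $Z$ to disjoint new carriers to get copies $D_1,D_2,\ldots$ of $D$. The functions $\E(fD_n)$ all have the same positive norm. By Bessel's inequality on the fibres, the $D_n$ cannot be conditionally orthogonal. So $\E(DD_1)\neq0$ by symmetry.

Let $Y$ be the carrier used for $D_1$. Since $D$ is supported away from $Y$, this says that $\E\big(D\prod_{r\neq0}T_{v_r}f\big)\neq0$. By \eqref{gcs} on the relative square, $\E\prod_rT_{v_r}D\neq0$. Lemma \ref{split}(b) shows that $D$ is $\cY\vee\cX^{Y\cup Z}$-measurable and that
$$\E(Df^\sharp)=\E\Big(D\prod_{r\neq0}\prod_{i\neq0}T_{v_r+u_i}f\Big)=\E\prod_rT_{v_r}D\neq0 .$$
As $\E D=0$, the function $f^\sharp$ is not $\cY$-measurable.

Let $\cY'$ be generated by $\cY$ and the functions $\gamma(f^\sharp)=(\gamma f)^\sharp$, $\gamma\in\Gamma_{I\setminus(Y\cup Z)}$. We show that $\cY'$ is good for this group, contradicting Lemma \ref{sated}. Consider polynomials $\Phi$ in the functions $(\gamma f)^\sharp$ whose coefficients are local and $\cY$-measurable. They are dense in $L^2(\cY')$. Let $L(\Phi)$ be the sum of the sup norms of the coefficients. On the fibres provided by Lemma \ref{corner}, $\Phi$ is a sum of characters with coefficients of total modulus at most $L(\Phi)$. Discarding the small ones, we see that for each $\varepsilon>0$ it is within $\varepsilon/2$ of the span of $\lceil4L(\Phi)^2/\varepsilon^2\rceil$ characters.

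Let $C\in\cY'$ have positive measure and finite support, and let $m$ be given. Choose $\delta>0$ such that $\mu_y(C)>\delta$ with positive probability. With the constants of Lemma \ref{linear}, choose in turn $\varepsilon$, a polynomial $\Phi$, the number $K=\lceil4L(\Phi)^2/\varepsilon^2\rceil$, then $\varepsilon'$, a polynomial $\Phi'$, the corresponding $K'$, and $N$. We take $\Phi$ and $\Phi'$ so close to $1_C$ that
$$\big\{y:\ \mu_y(C)>\delta,\ \|1_C-\Phi\|_{L^2(\mu_y)}<\varepsilon/2,\ \|1_C-\Phi'\|_{L^2(\mu_y)}<\varepsilon'/2\big\}$$
has positive measure. This set has finite support. Let $W$ be spanned by $N$ new basis vectors. Since $\cY$ is good, with positive probability all $T_uy$, $u\in G(W)$, lie in this set.

Apply Lemma \ref{corner} with a set $B$ containing all basis vectors used. By (a), the three inequalities hold for all these translates on almost every fibre of $\cY^*$ above such a $y$. By (b), the translates of $C$ are $(K,\varepsilon)$-simple and $(K',\varepsilon')$-simple there. By Lemma \ref{linear}, those indexed by some $m$-cube in $G(W)$ intersect in positive measure on that fibre. There are finitely many such cubes, so $\cY'$ is good.
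\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. Then there is a sequence of $\beta_j$-uniform maps $P_j:\F^{n_j}\to\F^{N_j}$ and of sets $A_j$ of density at least $\delta$, such that $\beta_j$ and the proportion of configurations in $A_j$ both tend to $0$. Let $\pi_j:S^d(\F^{n_j})\to\F^{N_j}$ be the linear map with $\pi_j(x^d)=P_j(x)$. Choose $a\in\F^{N_j}$ and a linear map $\phi:V\to\F^{n_j}$ uniformly at random, and put
$$\xi(u)=1_{A_j}\big(a+\pi_j(\phi u)\big),\qquad u\in G .$$
The distribution of $\xi$ on $\{0,1\}^G$ is $\Gamma$-invariant. Let $\mu$ be a weak limit point of these distributions. Cylinder functions are local, so we obtain a system. The function $f=\xi(0)$ has empty support, and
\begin{equation}\label{zero}
\int f\,d\mu\ge\delta,\qquad\int\prod_{u\in G(V_m)}T_uf\,d\mu=0 .
\end{equation}

This system is regular. Indeed, let $g$ depend only on the coordinates in $G(V_k)$, and let $h,h'$ be products of $d$ basis vectors each, all distinct and outside $V_k$. Once $\phi$ is fixed on $V_k$, $g$ is a function of $a$. In its Fourier expansion, averaging $T_h$ over the rest of $\phi$ multiplies the coefficient at $\zeta$ by the bias of $\zeta\cdot P_j$, and averaging $T_{h+h'}$ multiplies it by the square of this bias. The two multipliers differ by at most $\beta_j$. So $\int g\,T_hg\,d\mu=\int g\,T_{h+h'}g\,d\mu$, that is, $\int(b-b^2)\,d\sigma_g=0$. Since $b(\theta)=1$ only for $\theta=1$, regularity follows.

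Pass to the extension given by Lemma \ref{sated} and put $f_0=f-\E f$. By Lemma \ref{allnull}, $[f_0\otimes f_0]=0$ for every box. Lemma \ref{pet}, applied on the relative square, shows that the factors $f$ in \eqref{zero} may be replaced by $\E f$ one after another. The set $\{\E f>\delta/2\}$ has positive measure and empty support, and $\cY$ is good. Hence
$$\int\prod_{u\in G(V_m)}T_uf\,d\mu=\int\prod_{u\in G(V_m)}T_u\E f\,d\mu>0,$$
contradicting \eqref{zero}.
\end{proof}

The argument gives no value for $\beta$ or $c$. An effective version would be of interest already for $d=2$ and three-term progressions.

\end{document}
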